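\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\kloc}{\kappa^{\rm loc}}

\begin{document}

\title{BCOV Torsion at the Boundary of Calabi-Yau Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fang-Lu identity relates the BCOV torsion to the Weil-Petersson and generalized Hodge metrics. We extend it to every normal crossing compactification and compute the boundary terms from Euler numbers, multiplicities and discrepancies. For smooth Batyrev-Borisov mirror pairs of any dimension, the term at the large complex structure limit is the Chern number predicted by Mirror Symmetry. For threefolds with terminal reduction the boundary term is nonnegative. Each singular point of a terminal limit contributes at least $1/6$, which is optimal. This proves the threefold case of a conjecture of Eriksson and Freixas i Montplet, and their spectral genus conjecture for all plane curves.
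\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a Calabi-Yau manifold we mean a connected projective manifold whose canonical bundle is trivial. A polarization determines a Ricci-flat metric, and with it the torsion of Bershadsky-Cecotti-Ooguri-Vafa~\cite{BCOV},
\[
T=\prod_{p,q}(\det\Delta'_{p,q})^{(-1)^{p+q}pq}.
\]
The base of a polarized family $\pi:\mathfrak X\to S$ of relative dimension $n$ carries the Weil-Petersson form and the generalized Hodge forms
\[
\omega_{WP}=c_1(\pi_*\Omega^n_{\mathfrak X/S}),\qquad
\omega_{H^k}=\sum_p p\,c_1(R^{k-p}\pi_*\Omega^p_{\mathfrak X/S}),
\]
taken with respect to the $L^2$ metrics. Let $\chi$ be the Euler number of a fiber and put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. The main theorem of Fang and Lu~\cite{FL} is the identity\footnote{The sum in \cite{FL} stops at $k=n$. We use the range of \cite[Proposition 5.10]{EFM1}. The two agree when only the middle cohomology varies.}
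\begin{equation}\label{FL}
\sum_{k=0}^{2n}(-1)^k\omega_{H^k}-dd^c\log T=\frac{\chi}{12}\,\omega_{WP}.
\end{equation}
They asked what becomes of their results on the compactified moduli space.

Xia~\cite{Xia} extended \eqref{FL} across the boundary under the assumption that $\log T$ is locally integrable, and Yoshikawa~\cite{Y2} treated threefolds. The boundary terms are the coefficients $\kappa$ in the expansion
\begin{equation}\label{kappa}
\log T(X_t)=\kappa\log|t|^2+O(\log\log|t|^{-1})
\end{equation}
along algebraic one-parameter degenerations. This expansion is due to Fang-Lu-Yoshikawa~\cite{FLY} and Yoshikawa~\cite{Y3} for threefolds, and to Eriksson, Freixas i Montplet and Mourougane~\cite{EFM1} in general. For a normal crossing model, \cite[Theorem 6.5]{EFM1} expresses $\kappa$ by Chern numbers of closed strata and eigenvalues of the monodromy on the limit Hodge structure. For a smooth total space, Eriksson and Freixas i Montplet~\cite{EF2} express it by the Hodge theory of vanishing cycles. The value of $\kappa$ at a large complex structure limit, and its sign, have been known only in special cases.

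Our first result is a formula suited to these two questions. Given a degeneration, choose a smooth projective model $X$ which is unchanged for $t\ne0$ and whose central fiber $X_0=\sum N_iD_i$ has simple normal crossings. Choose an algebraic relative volume form $\Omega$ for $t\neq0$, and write
\[
\operatorname{div}\Big(\frac{dt}{t}\wedge\Omega\Big)=\sum(a_i-1)D_i,\qquad \lambda=\min_i\frac{a_i}{N_i}.
\]
Let $D_I^\circ$ be the set of points lying on $D_i$ exactly for $i\in I$.

\begin{theorem}\label{main}
For every algebraic degeneration of polarized Calabi-Yau manifolds,
\begin{equation}\label{closed}
12\kappa=\sum_{i<j}\frac{\gcd(N_i,N_j)^2}{N_iN_j}\,\chi(D_{ij}^\circ)-\sum_i(a_i-\lambda N_i)\,\chi(D_i^\circ).
\end{equation}
Let $\mathfrak X\to S$ be an algebraic family over a smooth base, and let $\bar S$ be a smooth compactification with simple normal crossing boundary $\bigcup\Delta_j$. Then $\log T$ is integrable on $\bar S$, and as currents
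\begin{equation}\label{current}
\sum_{k=0}^{2n}(-1)^k\omega_{H^k}-dd^c\log T+\sum_j\kappa_j[\Delta_j]=\frac{\chi}{12}\,\omega_{WP},
\end{equation}
where $\kappa_j$ is given by \eqref{closed} on a general curve transversal to $\Delta_j$.
\end{theorem}

For Kulikov models, where $N_i=1$ and $a_i=0$, formula \eqref{closed} is equivalent to \cite[Theorem A]{EFM1}. In general its right side is a coefficient of a birationally invariant zeta function, so it can be computed on singular and non-minimal models.

The first application is to Mirror Symmetry. Let $\PP$ be a simplicial projective toric variety of dimension $n+r$ with at most isolated singularities. Let $v_i\in\Lambda$ be the primitive generators of its rays and $P_i$ the corresponding divisors. Fix a partition $I_1,\dots,I_r$ of the rays such that each $L_\alpha=\sum_{i\in I_\alpha}P_i$ is nef and Cartier, and an ample Cartier divisor $H=\sum h_iP_i$. Let $X^\vee$ be a general complete intersection of type $(L_1,\dots,L_r)$. Its Batyrev-Borisov mirror~\cite{Ba,BB} is a compactification of
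\begin{equation}\label{mirror}
Y_t:\qquad f_\alpha=1-\sum_{i\in I_\alpha}\xi_i\,t^{h_i}x^{v_i}=0\quad(1\le\alpha\le r)
\end{equation}
in the torus $\operatorname{Hom}(\Lambda,\C^*)$, where $\xi_i\in\C^*$.

\begin{theorem}\label{toric}
Every algebraic family of Calabi-Yau manifolds which is birational to \eqref{mirror} over the $t$-line satisfies
\[
\kappa=\frac{(-1)^{n+1}}{12}\int_{X^\vee}c_{n-1}(X^\vee)\cdot H .
\]
\end{theorem}

This applies to every Batyrev mirror pair of threefolds. The formula is the leading term of genus one Mirror Symmetry, and is stated as an open prediction in \cite[\S1.4]{EFM1}. It was proved for hypersurfaces in projective space in~\cite{EFM2}; see~\cite{EP} for the intersection of two cubics in $\PP^5$.

The second application is to the sign of $\kappa$. By a \emph{minimal model} we mean a normal projective model $X$, unchanged for $t\ne0$, such that $X_0=\sum D_i$ is reduced, $(X,X_0)$ is dlt, each $D_i$ is $\Q$-Cartier, and $K_X$ is trivial near $X_0$. Such a model exists after a finite base change~\cite{KNX}. We say that the degeneration has \emph{terminal reduction} if the $D_i$ can be taken to have terminal singularities.

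\begin{theorem}\label{positive}
Let $n=3$, and let $X$ be a minimal model with terminal components $D_i$. Then $\chi(D_{ij}^\circ)\ge0$ for all $i<j$, and
\begin{equation}\label{bound}
\kappa\ \ge\ \frac1{12}\sum_{i<j}\chi(D_{ij}^\circ)+\frac16\sum_i\#\Sing D_i^\circ .
\end{equation}
In particular, if $X_0$ is a terminal threefold, then $\kappa\ge\frac16\,\#\Sing X_0$.
\end{theorem}

Both constants are optimal: equality holds for Kulikov models, and for nodal fibers in a smooth total space. It is conjectured in \cite{EFM1} that $\kappa\ge0$ for threefolds with maximally unipotent monodromy. Theorem~\ref{positive} proves this for terminal reduction, whatever the monodromy. It also turns the volume identity of~\cite{FL} for complete curves into an inequality for open ones.

\begin{corollary}\label{volume}
Consider a family of Calabi-Yau threefolds with $h^{1,0}=0$ over a smooth algebraic curve $S$, with terminal reduction at each puncture. Put $\Vol_H=\int_S\omega_{H^3}$ and $\Vol_{WP}=\int_S\omega_{WP}$. Then
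\[
\Vol_H+\frac{\chi}{12}\Vol_{WP}\ge0 .
\]
If the family extends to a flat projective family of terminal threefolds over $\bar S$, then its fibers have at most $6\Vol_H+\frac\chi2\Vol_{WP}$ singular points in total. This bound is attained by Lefschetz families.
\end{corollary}

The estimate behind Theorem~\ref{positive} is local, and has the following consequence. We normalize the spectral numbers of a germ in $n+1$ variables to lie in $(0,n+1)$, and write $\mu$ for the Milnor number.

\begin{corollary}\label{spectrum}
The spectral numbers $\alpha_i$ of a terminal hypersurface singularity of dimension three satisfy
\[
\sum_{\alpha_i<2}(2-\alpha_i)\le\frac{\mu-1}{6}.
\]
The spectral genus $\tilde p_g=\sum_{\alpha_i<1}(1-\alpha_i)$ of any reduced plane curve singularity satisfies $\tilde p_g\le(\mu-1)/6$.
\end{corollary}

Conjecture A of \cite{EF2} asserts that $(-1)^{n+1}\kappa>0$ when $n\ge3$, $X$ is smooth, and $X_0$ is singular with isolated terminal singularities. It was known for Brieskorn-Pham singularities, and for those with $\alpha_{\min}>3/2$ that satisfy Hertling's variance inequality. The first inequality of Corollary~\ref{spectrum} proves the whole case $n=3$. The second is the strong form of the conjecture of~\cite{EF1} for curves, proved there for irreducible germs.

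We do not settle either sign conjecture in full. That of \cite{EFM1} remains open for degenerations without terminal reduction, and Conjecture A of \cite{EF2} remains open for $n\ge4$. We do show that the version of the latter for germs is false in high dimensions (Proposition~\ref{false}).

\section{The Zeta Function of a Degeneration}\label{zeta}

Let $X$ be a normal complex space of dimension $n+1$, and let $t$ be a holomorphic function with zero divisor $X_0$. Let $\omega$ be a nonzero meromorphic $(n+1)$-form which is holomorphic on a resolution of $X\setminus X_0$. On a projective log resolution $\varpi$ write
\[
\operatorname{div}t=\sum N_iD_i,\qquad \operatorname{div}\omega=\sum(a_i-1)D_i,\qquad N_I=\gcd(N_i: i\in I).
\]
Components with $N_i=0$ are allowed; for them $a_i>0$.

\begin{definition}
For $x\in X_0$ put
\[
Z_x(s)=\sum_I\chi\big(D_I^\circ\cap\varpi^{-1}(x)\big)\,N_I^2\prod_{i\in I}\frac1{a_i+N_is},
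\]
and define $e(x)$ and $k(x)$ by
\[
Z_x(s)=\frac{e(x)}s+\frac{k(x)}{s^2}+O(s^{-3})\qquad(s\to\infty).
\]
If $X_0$ is compact, $Z$, $e$ and $k$ denote the integrals of these constructible functions over $X_0$ with respect to the Euler characteristic.
\end{definition}

This is a linear combination of the twisted topological zeta functions of Denef and Loeser~\cite{DL}. Motivic integration has been applied to the BCOV torsion, for a different purpose, by Fu and Zhang~\cite{FZ}. Observe that divisors with $(N_i,a_i)=(0,1)$ may be added freely. Replacing $\omega$ by $t^b\omega$ changes $Z_x(s)$ to $Z_x(s+b)$, and hence $k$ to $k-be$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $Z_x$ does not depend on $\varpi$. For a projective modification $X'\to X$ we have $Z_x=\int_{X'_x}Z_{x'}\,d\chi$.
\item Suppose $(X,x)$ is a toric germ at the fixed point of a cone $C$. Suppose that, up to units, $t$ is a monomial with exponent $\mathbf t$, and $\omega$ is the invariant form times a monomial with exponent $\mathbf a$. If $\mathbf t$ is $g$ times a primitive vector, then for large $s$
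\[
Z_x(s)=g^2\int_Ce^{-\mathbf a-s\mathbf t},
\]
with the measure normalized by the lattice.
\item Under the normalized base change $t=t'^{\,\nu}$ we have $\sum_{x'\mapsto x}Z_{x'}(s)=\nu^{-1}Z_x(s/\nu)$. Thus $e$ is unchanged and $k$ is multiplied by $\nu$.
\end{enumerate}
\end{lemma}

{\bf Proof.} On a toric resolution only the fixed points contribute to $Z_x$. Each of them has $N_I=g$, and $\prod(a_i+N_is)^{-1}$ is the integral of $e^{-\mathbf a-s\mathbf t}$ over its cone. So the formula in (2) holds for every toric resolution.

By weak factorization~\cite{AT}, two log resolutions are connected by blow-ups whose centers have normal crossings with the divisor. Such a blow-up is toric near each point of its center, so it does not change the contribution of that point. This proves (1) and (2).

For (3) we may assume that $x$ is a normal crossing point. Put $\delta=\gcd(N_I,\nu)$. The base change consists of $\delta$ toric germs with the same cone and a lattice of index $\nu/\delta$, and each has $g=N_I/\delta$. Now apply (2).

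\qed

For the model of Theorem~\ref{main} and $\omega=\frac{dt}t\wedge\Omega$, expansion at infinity gives
\begin{equation}\label{ek}
e=\sum N_i\chi(D_i^\circ),\qquad
k=\sum_{i<j}\frac{N_{ij}^2}{N_iN_j}\chi(D^\circ_{ij})-\sum a_i\chi(D_i^\circ).
\end{equation}
Thus \eqref{closed} says that $12\kappa=k+\lambda e$. By A'Campo's formula $e(x)$ is the Euler number of the Milnor fiber. The number $\lambda$ is the minimum of $a/N$ over all divisors above $t=0$, so it too can be read off from any log resolution of any birational model.

\section{BCOV Torsion}

\begin{proposition}\label{oneparam}
The expansion \eqref{kappa} holds with $12\kappa=k+\lambda e$.
\end{proposition}

{\bf Proof.} We use the method of Yoshikawa~\cite{Y1}, with the logarithmic tangent bundle in place of his Gauss map. Both $\kappa$ and $k+\lambda e$ are multiplied by $\nu$ under a base change of degree $\nu$. So we may assume that $X$ is semistable over a compact curve, and rescale $\Omega$ so that $\lambda=0$.

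Let $E$ be the relative logarithmic tangent bundle, with a smooth metric $h_E$, and put $\xi=\sum(-1)^pp\,\Lambda^pE^*$. By \cite{BCOV} (see \cite[\S3]{FL}), in degrees at most $n+1$,
\begin{equation}\label{Td}
\Td(E)\ch(\xi)=-c_{n-1}(E)+\frac n2c_n(E)-\frac1{12}c_1(E)c_n(E).
\end{equation}
The Chern classes of $E|_{D_I}$ are those of the logarithmic tangent bundle of $D_I$. Hence
\begin{equation}\label{euler}
\int_{D_i}c_n(E)=\chi(D_i^\circ),\qquad \int_{D_{ij}}c_{n-1}(E)=\chi(D_{ij}^\circ).
\end{equation}
Let $\epsilon$ be a frame at $t=0$ of the determinant of cohomology of $\xi$. For the Ricci-flat metrics, $\|\epsilon\|_Q^2=T\,\|\epsilon\|^2_{L^2}$. Since $X$ is semistable, $\log\|\epsilon\|_{L^2}$ and $\log\|\Omega\|_{L^2}$ are $O(\log\log|t|^{-1})$ by \cite[Theorem C]{EFM1}.

Define the Quillen norm $\|\cdot\|_{Q,E}$ of the metric $h_E$, which need not be K\"ahler, by the anomaly formula of~\cite{BGS}. By \eqref{Td} and the vanishing of the Ricci form,
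\[
\log\|\epsilon\|_Q^2=\log\|\epsilon\|^2_{Q,E}-\frac1{12}\int_{X_t}\log\frac{|\Omega|^2_{h_E}}{\|\Omega\|^2_{L^2}}\;c_n(E,h_E)+O(1).
\]
Let $s_i$ be the canonical section of $\OO(D_i)$. For a closed smooth $(n,n)$-form $\varphi$ on $X$, \cite[Lemma 4.1]{Y1} gives
\begin{equation}\label{logint}
\int_{X_t}\log\|s_i\|^2\,\varphi=\Big(\int_{D_i}\varphi\Big)\log|t|^2+O(1).
\end{equation}
The divisor of $\Omega$ as a section of $\det E^*$ is $\sum a_iD_i$. Therefore
\begin{equation}\label{half}
\log T=\log\|\epsilon\|^2_{Q,E}-\frac1{12}\sum a_i\chi(D_i^\circ)\log|t|^2+O(\log\log|t|^{-1}).
\end{equation}

Write $\widetilde\Td(A,A')$ for Bott-Chern classes, with $dd^c\,\widetilde\Td(A,A')=\Td(A)-\Td(A')$. Let $\mathcal N$ be the normal bundle of the fibers, with $|dt|=1$. The Bismut-Lebeau formula in the form \cite[(5.6)]{Y1}, combined with the anomaly formula, gives
\begin{equation}\label{BL}
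\log\|\epsilon\|^2_{Q,E}=-\int_{X_t}\widetilde\Td(E\oplus\mathcal N,TX)\ch(\xi)+O(1).
\end{equation}

Put $T'=TX(-\log X_0)$. Let $\mathcal A$ be the bundle of tuples of first order operators on the $\OO(D_i)$ having a common symbol. Near $X_0$ there are exact sequences of vector bundles
\begin{gather*}
0\to E\to T'\to\OO\to0,\qquad 0\to\textstyle\bigoplus_i\OO\to\mathcal A\to TX\to0,\\
0\to T'\to\mathcal A\to\textstyle\bigoplus_i\OO(D_i)\to0.
\end{gather*}
The surjections are $dt/t$, the symbol, and evaluation on the $s_i$. Their Bott-Chern forms are smooth across $X_0$, so they contribute $O(1)$ to \eqref{BL}. Off $X_0$ we have $\mathcal A=T'\oplus\bigoplus\OO$. Put $\psi(x)=(\Td(x)-1)/x$. By additivity of Bott-Chern classes, modulo smooth forms,
\[
\widetilde\Td(E\oplus\mathcal N,TX)\equiv
\Td(T')\sum_i\log\|s_i\|^2\,\psi(D_i)\prod_{j<i}\Td(D_j)-\frac12\Td(E)\log|t|^2 .
\]
By \eqref{logint}, the coefficient of $\log|t|^2$ in \eqref{BL} is
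\[
-\int_X\Td(E)\ch(\xi)\Big(\prod_i\Td(D_i)-1-\frac12X_0\Big).
\]
Since $X_0^2=0$, the last factor starts in degree two, with
\[
\frac1{12}\sum D_i^2+\frac14\sum_{i<j}D_iD_j=\frac1{12}\sum_{i<j}D_iD_j .
\]
By \eqref{Td} and \eqref{euler} the coefficient is $\frac1{12}\sum\chi(D_{ij}^\circ)$. Now use \eqref{half} and \eqref{ek}.

\qed

{\bf Proof of Theorem~\ref{main}.} Formula \eqref{closed} is Proposition~\ref{oneparam}. For \eqref{current}, take a polydisc in $\bar S$ with algebraic coordinates $z_j$ adapted to the boundary. The forms $\omega_{H^k}$ and $\omega_{WP}$ are closed, semipositive and bounded by a multiple of the Poincar\'e metric, by the Schwarz lemma for period maps (cf.\ \cite[Appendix A]{FL}). By the Skoda-El Mir theorem their trivial extensions are closed. Hence
\[
\sum(-1)^k\omega_{H^k}-\frac\chi{12}\omega_{WP}=dd^c(\varphi^+-\varphi^-),
\]
where $\varphi^\pm$ are plurisubharmonic, and $dd^c\varphi^\pm$ obey the same bound and have no mass on the boundary. By \eqref{FL}, the function $\log T-\varphi^++\varphi^-$ is pluriharmonic off the boundary. So it equals $\sum c_j\log|z_j|^2+\operatorname{Re}F$, with $c_j\in\R$ and $F$ holomorphic off the boundary.

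On almost every disc parallel to the $z_j$-axis, $dd^c\varphi^\pm$ has no atom, and the Poincar\'e bound gives $\varphi^\pm=O(\log\log|z_j|^{-1})$. Proposition~\ref{oneparam} on these discs shows that $c_j=\kappa_j$, and that the Laurent series of $F$ contains no negative power of $z_j$. Thus $F$ extends holomorphically. Integrability and \eqref{current} follow.

\qed

\section{Toric Mirror Pairs}

We compute the whole zeta function of \eqref{mirror}, for the form
\[
\omega=\operatorname{Res}\frac{d\log t\wedge d\log x_1\wedge\dots\wedge d\log x_{n+r}}{f_1\cdots f_r}.
\]

\begin{proposition}\label{toriczeta}
The form $\omega$ is holomorphic on any smooth proper model for small $t\ne0$. We have $\lambda=0$ and
\[
Z(s)=\sum_{j=0}^ns^{-j-1}\int_{X^\vee}c_{n-j}(\Omega^1_{X^\vee})\,H^j .
\]
\end{proposition}

{\bf Proof.} For $y\in\Lambda^*_\R$, give $x^v$ the order $\langle v,y\rangle$ and $t$ the order $1$. Then $f_\alpha$ has order $-b_\alpha$, where
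\[
b_\alpha=\max\Big(0,\ \max_{i\in I_\alpha}\big(-h_i-\langle v_i,y\rangle\big)\Big).
\]
By construction $y$ lies in the polytope of the ample $\R$-divisor $H+\sum b_\alpha L_\alpha$. The facets containing $y$ therefore correspond to the rays of a cone $\tau$ of the fan of $\PP$. Let $j_\alpha$ be the number of these rays in $I_\alpha$, and let $A=\{\alpha:b_\alpha>0\}$. The initial form of $f_\alpha$ consists of the corresponding $j_\alpha$ monomials, together with the constant term if $\alpha\notin A$.

Thus the cells of the tropical variety of \eqref{mirror} are indexed by the pairs $(\tau,A)$ with $j_\alpha\ge1$ for all $\alpha$ and $j_\alpha\ge2$ for $\alpha\in A$. The cell $Q_{\tau,A}$ is swept out by the $\tau$-faces of the above polytopes as $b$ runs through $\R_{>0}^A$. The rays of $\tau$ are linearly independent, so every initial system defines a smooth complete intersection.

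Choose a unimodular projective fan with support $\Lambda^*_\R\times\R_{\ge0}$ which refines the cones over the cells. Near $t=0$, the closure of \eqref{mirror} in its toric variety is smooth and transversal to the orbits. On the ray through $(y,1)$ we have $a/N=\sum b_\alpha$, so $\lambda=0$. On a ray at height zero $a$ is given by the same expression with the $h_i$ omitted. It is positive because the fan of $\PP$ is complete. This proves the first two assertions.

Suppose that $\tau$ is unimodular. A cone of our fan which is open in the cone over $Q_{\tau,A}$ gives a stratum that is a product of hyperplanes in tori. Its Euler number is
\[
\chi_{\tau,A}=\prod_{\alpha\notin A}(-1)^{j_\alpha-1}\prod_{\alpha\in A}(-1)^{j_\alpha}.
\]
Cones of smaller dimension in its relative interior give strata with a free $\C^*$-action, and these contribute nothing. The closure of each cell contains a vertex of the lattice polytope of $H$, so $N_I=1$ on the contributing strata. As in Lemma~\ref{basic}, we obtain $Z(s)=\int_0^\infty e^{-sw}G(w)\,dw$, with
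\[
G(w)=\sum_{\tau,A}\chi_{\tau,A}\,w^{\dim Q_{\tau,A}}\int_{Q_{\tau,A}}e^{-w\sum b_\alpha}\,dy .
\]
Put $P_\tau=\prod_{i\in\tau}P_i$. The $\tau$-face of the polytope of an ample class $M$ has volume $P_\tau M^d/d!$, where $d$ is its dimension. Integrating over $b$ gives
\begin{equation}\label{G}
G(w)=\sum_{\tau,A}\chi_{\tau,A}\int_{\PP}P_\tau\,e^{wH}\prod_{\alpha\in A}\frac1{1-L_\alpha}.
\end{equation}

A cone $\tau$ which is not unimodular is maximal. Since the $L_\alpha$ are Cartier, the $b_\alpha$ are then lattice coordinates on $Q_{\tau,A}$, and the stratum is a covering of degree $\operatorname{mult}(\tau)$ of the product above. So the true contribution of $(\tau,A)$, like its term in \eqref{G}, is $\chi_{\tau,A}$ times a number independent of $A$. Some $j_\alpha$ is at least $2$, so $\sum_A\chi_{\tau,A}=0$. Hence \eqref{G} remains valid.

Put $\Pi_\alpha=\prod_{i\in I_\alpha}(1-P_i)$. A product of distinct $P_i$ vanishes unless the $v_i$ span a cone. So the sum in \eqref{G} factors over $\alpha$, with factors
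\[
(1-\Pi_\alpha)+\frac{\Pi_\alpha-1+L_\alpha}{1-L_\alpha}=\frac{L_\alpha\Pi_\alpha}{1-L_\alpha}.
\]
The variety $X^\vee$ is smooth and misses $\Sing\PP$. By adjunction, $G(w)=\int_{X^\vee}e^{wH}c(\Omega^1_{X^\vee})$.

\qed

{\bf Proof of Theorem~\ref{toric}.} On the Calabi-Yau family $\omega$ is holomorphic for small $t\ne0$, so it has the form $\frac{dt}t\wedge\Omega$. By Lemma~\ref{basic}(1), this family has the zeta function of Proposition~\ref{toriczeta}. By Proposition~\ref{oneparam}, the coefficient of $s^{-2}$ is $12\kappa$.

\qed

\section{Threefolds with Terminal Reduction}

We estimate $k(x)$ by fibering $X$ in surfaces with Du Val singularities. For a linear map $\gamma$ of finite order, with eigenvalues $e^{2\pi\sqrt{-1}\alpha}$, $0\le\alpha<1$, put
\[
\sigma(\gamma)=\sum_\alpha(6\alpha^2-6\alpha+1)=6\sum_\alpha B_2(\alpha).
\]
Each term is at most $1$. If $\gamma$ permutes summands $U_1,\dots,U_d$ cyclically, the multiplication formula for the Bernoulli polynomial $B_2$ gives
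\begin{equation}\label{raabe}
\sigma(\gamma\,|\,U_1\oplus\dots\oplus U_d)=\frac1d\,\sigma(\gamma^d\,|\,U_1).
\end{equation}

We recall the standard facts on a Du Val singularity $f(x,y,z)=0$ (see \cite{Sl,Lo,KM}). The second homology $V$ of its Milnor fiber is spanned by a root system $R$, with rank $l$, Weyl group $W$ and Coxeter number $h$. We give $f$ the weight $h$. The variables then have weights in $\frac12\mathbb Z$, the largest being $h/2$. The semiuniversal deformation $f+\sum c_jg_j=0$ has base $V^*/W$. The periods $\pi_\beta$, $\beta\in V$, of the residue $2$-form are the linear functions on $V^*$, and $c_j$ is an invariant of degree $d_j\le h$. The discriminant is $\mathcal D=\prod_{\beta\in R}\pi_\beta$, of degree $lh$.

For a parabolic subsystem $R'$, the pull-back to $V^*/W(R')$ has a simultaneous crepant partial resolution. Its central fiber is the minimal resolution with the curves of $R'$ contracted, and the remaining singular points deform according to the periods of $R'$. If a finite cyclic group acts, we linearize it so that it commutes with $\C^*$, and take the deformation and the classifying maps to be equivariant~\cite{Rim}.

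We start with two local computations.

\begin{lemma}\label{smoothpt}
Let $(t,w):(Y,y)\to(\C^2,0)$ be a deformation of a Du Val singularity, with trivial monodromy around $t=0$. For $t\ne0$, assume that $Y_t$ is smooth, and that the only singular points of the fibers are $j\ge0$ nodes over $w=0$. Let $\rho_1,\dots,\rho_j$ be the orders along $t=0$ of the periods of their vanishing cycles. If $\omega$ is $t^b$ times a generator of $K_Y+Y_0$, then
\[
k(y)=-b\,(l+1-j)+\rho_1+\dots+\rho_j .
\]
\end{lemma}

{\bf Proof.} It suffices to show that $e(y)=l+1-j$ and $k(y)=\sum\rho_i$ when $b=0$. The vanishing cycles span a parabolic subsystem $R'$ of type $jA_1$, and the classifying map lifts to $V^*/W(R')$. In the partial resolution, the fiber over $y$ has Euler number $l+1-j$. The family is smooth along it, with $(e,k)=(1,0)$, except at $j$ points where it has the form $xy+z^2=t^{2\rho}w$ with $\rho=\rho_i$.

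We claim that such a point has $(e,k)=(1,\rho)$. This is clear if $\rho=0$. Otherwise blow up $(x,y,z,t^\rho)$. The fiber is a projective quadric cone. Its affine part has Euler number $1$. There $t$ is a coordinate on a smooth space and $\omega$ acquires the factor $t^\rho$, so $(e,k)=(1,-\rho)$. The conic at infinity has Euler number $2$. There the space is $\{pq=t^\rho\}\times\C^2$, so $(e,k)=(0,\rho)$. Adding up proves the claim.

\qed

\begin{lemma}\label{nodept}
Let $G=\mu_L$ act on $\C^2$ with weights $(1,-1)$, and put $t=uv$. Let $(u,v):(Y,y)\to(\C^2,0)$ be an equivariant deformation of a smooth or Du Val surface germ, smooth and with trivial monodromy over $t\ne0$. Let $\omega$ be invariant, without zeros or poles for $t\ne0$. If $\gamma$ generates $G$, then at the image of $y$ in $Y/G$
\[
k=L\,\big(1+\sigma(\gamma\,|\,V)\big).
\]
\end{lemma}

{\bf Proof.} We use induction on $l$. If $l=0$, then $Y/G$ is a quotient of $\C^4$ by a diagonal action, and Lemma~\ref{basic}(2) gives $k=L$.

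Let $l>0$. The classifying map lifts to $V^*$, and each $\pi_\beta$, $\beta\in R$, is a monomial in $u,v$ times a unit. Choose $\beta$ whose monomial $\mathfrak m$ is minimal for divisibility. If $\beta'\neq\pm\beta$ is a root not orthogonal to $\beta$, then one of $\beta\pm\beta'$ is a root. This forces the monomials of $\beta$ and $\beta'$ to be comparable. Since $R$ is irreducible, the roots not orthogonal to $\beta$ span $V$. So $\mathfrak m$ divides every period, and $c_j=\mathfrak m^{d_j}c_j'$ with $c'(0)\ne0$. A base change of degree two doubles both sides of the formula, so we may assume that $\mathfrak m=\mathfrak n^2$.

Make the weighted blow-up of $(x,y,z,\mathfrak n)$, in which $x,y,z$ have twice their weights and $\mathfrak n$ has weight $1$. One chart is the affine family $Y':f+\sum c'_jg_j=0$. The fiber of the blow-up over $y$ is the union of the surface $F$, which is the fiber of $Y'$ over $u=v=0$, and its curve at infinity.

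Near a point of this curve, the blow-up modulo $G$ is a quotient of $\{pq=\mathfrak n\}\times\C$ by a finite diagonal group. The exponent of $t$ is positive on all rays of the three-dimensional cone of the first factor. So $Z=O(s^{-3})$ there, and $k=0$.

The singular points $y'$ of $F$ have rank less than $l$, because $c'(0)\ne0$. The family $Y'$ is topologically trivial at infinity, and its general fiber has homology $\C\oplus V$. Hence, in the representation ring of $G$,
\[
\C\oplus V=\int_{F/G}\operatorname{Ind}_{G_{y'}}^G(\C\oplus V_{y'})\,d\chi ,
\]
where $V_{y'}=0$ at smooth points. By \eqref{raabe}, the product of $\sigma$ and the order of the group is invariant under induction of representations. The induction hypothesis at the points $y'$ finishes the proof.

\qed

We now consider two kinds of four-dimensional germs $(X,x)$. In both, $X_t$ is smooth for $t\ne0$ and $\omega$ generates $K_X+X_0$.

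\begin{enumerate}
\item[(a)] $X_0$ has an isolated compound Du Val singularity at $x$. For a general $w$ in the maximal ideal, $(t,w):X\to B=(\C^2,0)$ is a deformation of a Du Val singularity.
\item[(b)] $X=X'/\mu_r$, where $(u_1,u_2):X'\to(\C^2,0)$ is an equivariant deformation of a smooth or Du Val germ. The group acts on the base with weights $(1,-1)$ and preserves a relative volume form. We have $t=u_1u_2$, and both divisors $u_i=0$ have isolated singularities. Here $B=(\C^2,0)/\mu_r$.
\end{enumerate}

Since the singularities are isolated, the discriminant of the deformation has no component in $t=0$. We may also assume that the singular fibers over $t\ne0$ have only nodes. Indeed, let $\phi$ be a linear combination of generators of the maximal ideal of $X$. Take $w=\phi$ in case (a), and replace $(u_1,u_2)$ by $(u_1e^\phi,u_2e^{-\phi})$ in case (b). By Sard's theorem, for almost every $\phi$ the critical points on $X_t$ are nondegenerate for almost every $t$. By analyticity this holds for all small $t\ne0$.

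After a base change, $B$ has a semistable modification $\mathcal B$ in which the discriminant becomes a disjoint union of sections through smooth points of $\mathcal B_0$. After a further base change the monodromy around each component of $\mathcal B_0$ is trivial, both on $V$ and on the $\mu_r$-covering. We normalize all orders so that the original $t$ has order one.

The dual graph of $\mathcal B_0$ is a tree. Its vertices are projective lines, except for one noncompact vertex in case (a) and two in case (b). The \emph{core} is this vertex, respectively the path joining the two. To an edge $e$ we attach the following data.

\begin{itemize}
\item The length $\ell_e$, defined by the local equation $uu'=t^{\ell_e}$. In case (b) the core has length $r$.
\item The monodromy $\gamma_e\in\operatorname{Aut}R$ around the corresponding annulus.
\item The slopes $\theta_\beta\in\Q$, $\beta\in R$, defined by $\pi_\beta=t^{\rho_\beta}u^{\theta_\beta}\cdot{\rm unit}$. We put $\Theta_e=\sum_{\beta\in R}\theta_\beta^2$.
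\item If $e$ is not in the core, the number $m_e$ of nodes of fibers lying beyond $e$.
\end{itemize}

\begin{proposition}\label{tree}
In cases {\rm (a)} and {\rm (b)},
\[
k(x)=\sum_{e\subset{\rm core}}\ell_e\big(1+\sigma(\gamma_e)+\Theta_e\big)
+\sum_{e\not\subset{\rm core}}\ell_e\big(m_e-l+\sigma(\gamma_e)+\Theta_e\big).
\]
\end{proposition}

{\bf Proof.} Pull $X$ back to $\mathcal B$ and normalize. The fiber over $x$ is a copy of the compact part of $\mathcal B_0$. At its nodes we apply Lemma~\ref{nodept}, on the smooth cyclic covering of the germ of $\mathcal B$. At the other points of a component $v$ we apply Lemma~\ref{smoothpt}. There $b$ is the distance $b_v$ from $v$ to the core, since $dw$, respectively $d\log u_1$, vanishes to this order along $v$. Let $j_v$ be the number of nodes of fibers that specialize to $v$. By Lemma~\ref{basic},
\[
k(x)=\sum_e\ell_e\big(1+\sigma(\gamma_e)\big)-\sum_vb_v\big((l+1)(2-\operatorname{val}v)-j_v\big)+\sum_p\rho_p,
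\]
where $p$ runs over the nodes of fibers. The sum of $2-\operatorname{val}v$ over the vertices beyond an edge is $1$. So the middle sum equals $\sum_{e\not\subset\rm core}\ell_e(l+1-m_e)$. It remains to prove
\begin{equation}\label{dirichlet}
\sum_p\rho_p=\sum_e\ell_e\Theta_e .
\end{equation}

Fix a compact component $v$ and a number $\rho$. Take the product of $t^{-\rho}\pi_\beta$ over the roots whose period has order $\rho$ along $v$. It is invariant under monodromy, and restricts to a nonzero rational function on $v$. At a smooth point of $\mathcal B_0$, its order is the number of nodes $p$ there with $\rho_p=\rho$. At an edge, its order is the sum of the slopes of these roots, computed with $u$ a coordinate on $v$. These orders add up to zero.

Multiply this relation by $\rho$, and sum over $\rho$ and $v$. Noncompact vertices may be included, since all periods have order zero along them. A root with order $\rho_\beta$ and slope $\theta_\beta$ at one end of $e$ has order $\rho_\beta+\ell_e\theta_\beta$ and slope $-\theta_\beta$ at the other. So it contributes $-\ell_e\theta_\beta^2$, and \eqref{dirichlet} follows.

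\qed

\begin{proposition}\label{local}
We have $k(x)\ge2$ in case {\rm (a)}, and $k(x)\ge r$ in case {\rm (b)}.
\end{proposition}

{\bf Proof.} We first show that
\begin{equation}\label{edge}
\sigma(\gamma_e\,|\,U)+\sum_{\beta\in R\cap U}\theta_\beta^2\ge0
\end{equation}
for every $\gamma_e$-stable subspace $U$ spanned by roots. Let $(\rho,\theta)$ be the lexicographically smallest of the pairs $(\rho_\beta,\theta_\beta)$, $\beta\in R\cap U$. The coefficient of $t^\rho u^\theta$ in $\pi_\beta$ is a linear form on $U$. It is an eigenvector of $\gamma_e$ with eigenvalue $e^{2\pi\sqrt{-1}\theta}$, and the roots on which it is nonzero have slope $\theta$. Apply Theorem~\ref{A1}, and repeat on the span of the remaining roots. This proves \eqref{edge}.

In particular, an edge of the core contributes at least $\ell_e$. For any other edge, $\gamma_e$ is a product of $m_e$ Picard-Lefschetz reflections. Let $U$ be the span of their roots, so that $\gamma_e$ is trivial on $V/U$. Then \eqref{edge} gives
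\begin{equation}\label{offcore}
m_e-l+\sigma(\gamma_e)+\Theta_e\ge m_e-\dim U\ge\max(0,m_e-l).
\end{equation}
This settles case (b).

In case (a), $X$ is given by $f+\sum c_j(t,w)g_j=0$. Since $w$ is general, no hyperplane section of $X_0$ through $x$ has Milnor number less than $l$.

Suppose $R=A_l$. Then $X_0$ is $xy=\prod_{i=0}^l(z-z_i(w))$ with $\sum z_i=0$. By the minimality of $l$, the Puiseux series $z_i(w)$ have order at least $1$. Let $m=\ord_w\mathcal D(0,w)$. All zeros of $\mathcal D$ satisfy $\ord_tw\ge1/m$. So we may choose $\mathcal B$ with a first edge $e$ of length $1/m$ and with $m_e=m$. Its slopes are the orders of the $z_i-z_j$, and their sum is $m$.

The monodromy permutes the $z_i$ in cycles of lengths $n_a$, and $l-\sigma(\gamma_e)=\sum(n_a-1/n_a)$ by \eqref{raabe}. Within a cycle of length $n_a$ the linear terms of the $z_i$ agree, so the $n_a(n_a-1)$ slopes are at least $1+1/n_a$. All other slopes are at least $1$. Therefore
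\[
\Theta_e-m=\sum_\beta\theta_\beta(\theta_\beta-1)\ge\sum_a\Big(n_a-\frac1{n_a}\Big)=l-\sigma(\gamma_e).
\]
So this edge contributes at least $2m\ell_e=2$.

Suppose $R$ is of type $D$ or $E$, so that $l\ge4$. Let $z$ be a variable of smallest weight. The sections $w=\varepsilon z$ of $X_0$ form a deformation of $f$ with constant Milnor number at the origin. As $f$ is simple, this deformation is trivial. Hence
\[
z\sum_j\partial_wc_j(0,0)\,g_j\in(x,y,z)\cdot(f_x,f_y,f_z).
\]
The partial derivatives have weight at least $h/2$, and $g_j$ has weight $h-d_j$. So $\partial_wc_j(0,0)=0$ whenever $d_j>h/2$. For the monomial valuation with $\ord t=1$ and $\ord w=1/2$, it follows that $\ord c_j\ge d_j/h$ for all $j$. Thus $\ord\mathcal D\ge l$.

Choose $\mathcal B$ so that this valuation is a vertex. The path from the core to it has length $1/2$, and $\ord\mathcal D$ grows along it with slopes $m_e$. Summing \eqref{offcore} over the path gives $k(x)\ge l-l/2\ge2$.

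\qed

{\bf Proof of Theorem~\ref{positive}.} Let $\omega$ generate $K_X+X_0$. Then $\lambda=0$, so $12\kappa=\int_{X_0}k\,d\chi$. At a normal crossing point of $D_I^\circ$ we have $k=1$ if $|I|=2$, and $k=0$ otherwise. A singular point of $D_i^\circ$ is Gorenstein and terminal. It is of type (a) by Reid's theorem~\cite{Re}.

Let $x\in D_I^\circ$ with $|I|\ge2$. The $D_i$ generate a finite subgroup of the local class group at $x$. Let $X'\to X$ be the associated covering, with group $G$. It is \'etale over the normal crossing locus, so $(X',X_0')$ is dlt. The preimages of the $D_i$ are defined by eigenfunctions $u_i$ with product $t$.

Since $X'$ is Cohen-Macaulay, the common zero scheme $\Sigma$ of the $u_i$ is reduced. By adjunction for dlt pairs~\cite[\S4.2]{Ko} it is normal, Gorenstein and klt. So it is a point, a smooth curve, or a surface which is smooth or Du Val. The group $G$ acts freely at the general point of $\Sigma$, and it preserves the residue of $\omega$.

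If $|I|\ge3$, this forces $G=1$, and $x$ is a normal crossing point. If $|I|=2$, then $G$ is cyclic and $x$ is of type (b), because terminal threefolds have isolated singularities. Such an $x$ is a normal crossing point unless it is one of the finitely many Du Val points of $D_{ij}$. Proposition~\ref{local} now gives \eqref{bound}.

Finally, $D_{ij}$ together with its reduced boundary is a log canonical surface with trivial log canonical divisor. By the logarithmic Bogomolov-Miyaoka-Yau inequality~\cite{La}, its orbifold Euler number is nonnegative. This number is $\chi(D_{ij}^\circ)-\sum(1-1/|\Gamma_x|)$, where the $\Gamma_x$ are the local groups of the Du Val points. Hence $\chi(D^\circ_{ij})\ge0$.

\qed

{\bf Proof of Corollary~\ref{volume}.} Here $\omega_{H^k}=0$ for $k\ne3$. Integrating \eqref{current} over $\bar S$ gives $\Vol_H+\frac\chi{12}\Vol_{WP}=\sum\kappa_j$. A base change preserves the sign of $\kappa$, so Theorem~\ref{positive} gives both inequalities. For a node in a smooth total space, one blow-up and \eqref{closed} give the known value $1/6$ of~\cite{FLY}.

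\qed

\begin{remark}
The pointwise estimate fails when a component of $X_0$ is singular along a curve. For $x^2+y^3+z^3+u^3=0$ with $t=uv$, the monodromy is $-1$ on $D_4$, and Lemma~\ref{nodept} gives $k=-1$ at the origin. A proof of the full conjecture of~\cite{EFM1} along these lines would have to balance the contributions of different points. It would also have to treat canonical points which are not compound Du Val.
\end{remark}

\section{Spectral Numbers}

Let $f:(\C^{n+1},0)\to(\C,0)$ have an isolated singularity, with spectral numbers $\alpha_1,\dots,\alpha_\mu$. Following \cite{EF2}, define $\kloc(f)$ by
\begin{equation}\label{kloc}
(-1)^{n+1}\kloc(f)=\frac{n-1}{24}\mu-\frac12\sum_i\Big(\alpha_i-\frac{n+1}2\Big)^2+\frac12\sum_iB_2(\{\alpha_i\}).
\end{equation}
We use the following theorem of \cite{EF2}: if $n\ge3$, $X$ is smooth and $X_0$ has isolated canonical singularities, then $\kappa$ is the sum of the $\kloc$ of the singular points.

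Write $Z_f$, $e(f)$ and $k(f)$ for the invariants of \S\ref{zeta} at the origin, with $t=f$ and $\omega=dz_0\wedge\dots\wedge dz_n/f$. The next identity is related to the logarithmic Libgober-Wood formula for the variance in~\cite{BKL2}.

\begin{proposition}\label{compare}
For every isolated hypersurface singularity, $k(f)=12\kloc(f)$.
\end{proposition}

{\bf Proof.} We first compare $f$ with $f+uv$. Take a point of a log resolution of $f$ over the origin. Let $N$ and $\nu$ be the exponents there of $f$ and of the volume form, the latter in the logarithmic frame. Let $g$ be the greatest common divisor of the entries of $N$, and put $p=\langle N,y\rangle$ for $y$ in the positive orthant.

On the product with $\C^2$, blow up $(f,uv)$. The fiber is a projective line. Divide it into the point where $f$ generates the ideal and $uv/f=0$, the opposite point, the point on the strict transform of $f+uv=0$, and the rest. By Lemma~\ref{basic}(2), their contributions to $Z_{f+uv}$ are the integrals against $e^{-\langle\nu,y\rangle}dy$ of
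\[
g^2(1+p)e^{-sp},\qquad \frac{1-(1+sp)e^{-sp}}{s^2},\qquad \frac{p\,e^{-sp}}s,\qquad -g^2p\,e^{-sp},
\]
respectively. The sum of these is $g^2e^{-sp}+(1-e^{-sp})/s^2$. The Euler integral of $\prod\nu_i^{-1}$ over the fiber of the resolution is $1$, by the argument of Lemma~\ref{basic}(1). Hence
\[
Z_{f+uv}(s)=Z_f(s+1)+s^{-2}+O(s^{-3}).
\]
So $k(f+uv)-k(f)=1-e(f)=(-1)^{n+1}\mu$. By \eqref{kloc}, $12\kloc$ changes by the same amount.

After repeating this step, we may assume that $f=0$ is canonical, that $n\ge3$, and that $f$ is a polynomial of degree at most $n+1$ determined by its $(n+1)$-jet. Add a general form of degree $n+2$. The closures of the hypersurfaces $f=t$ in $\PP^{n+1}$ then form a Calabi-Yau degeneration with smooth total space. By Bertini's theorem the origin is the only singular point of $X_0$. Proposition~\ref{oneparam} gives $12\kappa=k(f)$, and the theorem of \cite{EF2} gives $\kappa=\kloc(f)$.

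\qed

{\bf Proof of Corollary~\ref{spectrum}.} The spectral numbers of a terminal threefold hypersurface singularity lie in $(1,3)$ and are symmetric about $2$. So \eqref{kloc} becomes
\[
12\kloc(f)=2\mu-12\sum_{\alpha_i<2}(2-\alpha_i).
\]
This is at least $2$, by Propositions~\ref{compare} and~\ref{local}. For a plane curve $g(z,w)=0$, apply this to $g+uv$, which is an isolated compound Du Val singularity. Its spectrum is that of $g$ shifted by one.

\qed

In high dimensions the sign of $\kloc$ is tied to Hertling's variance conjecture, which was recently disproved by Becerra, Katzarkov and Lupercio.

\begin{proposition}\label{false}
In arbitrarily large dimensions $n$ there are isolated terminal hypersurface singularities with $(-1)^{n+1}\kloc<0$.
\end{proposition}

{\bf Proof.} By \cite{BKL1,BKL2} there is an isolated singularity $f(x)$ in four variables whose smallest spectral number is $4/7$ and whose spectral variance is $(20/7+\varepsilon)/12$, with $\varepsilon>0$. Its log canonical threshold is $4/7$. Let $d$ be a large multiple of $7$, and put
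\[
N=\frac{3d}7+2,\qquad g=z_1^d+\dots+z_N^d,\qquad F=f+g .
\]
By the Thom-Sebastiani theorem the variances add, and that of $g$ is $N(1-2/d)/12$. The spectral numbers of $F$ become equidistributed modulo $1$ as $d\to\infty$. So \eqref{kloc} gives
\[
(-1)^{n+1}\frac{\kloc(F)}{\mu(F)}=\frac1{24}\Big(\frac4d-\varepsilon\Big)+o(1)<0 .
\]

It remains to see that $F=0$ is terminal. Take the product of a log resolution of $f$ and the blow-up of the origin of $\C^N$. Over the origin, $F$ is locally a sum of two monomials in disjoint variables, so a toroidal modification gives an embedded resolution.

Consider a toroidal divisor over the origin. Let $a\ge1$ be its order on the ideal $(z_1,\dots,z_N)$, and write $\ord g=da+b$ and $\ord f=p$. Its log discrepancy is at least $\frac47p+Na+b$. On the other hand,
\[
\ord F=\min(p,da+b)\le\tfrac47p+\tfrac37(da+b).
\]
The difference is at least $2a\ge2$. By adjunction, $F=0$ is terminal.

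\qed

We do not know whether these germs occur on a compact Calabi-Yau degeneration.

\appendix
\section{Root Systems and Bernoulli Sums}

This Appendix proves the inequality used in \eqref{edge}.

\begin{theorem}\label{A1}
Let $R$ be a simply laced root system, not necessarily irreducible, spanning a complex vector space $V$. Let $\gamma\in\operatorname{Aut}R$, and let $0\ne\varphi\in V^*$ satisfy $\varphi\circ\gamma=e^{2\pi\sqrt{-1}\theta}\varphi$ with $\theta\in\Q$. Let $V'$ be the span of $R'=R\cap\ker\varphi$. Then
\[
\sigma(\gamma\,|\,V/V')+\theta^2\,\#(R\setminus R')\ge0 .
\]
\end{theorem}

The main tool is the very strange formula of Kac~\cite[\S\S8.6, 12.3]{Kac}. Up to conjugacy, the automorphisms of finite order in a given component of the automorphism group of a simple Lie algebra $\mathfrak g$ are given by the rational points $x$ of the fundamental alcove of an affine root system, possibly twisted. The formula says that the automorphism $\vartheta_x$ satisfies
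\[
\sigma(\vartheta_x\,|\,\mathfrak g)=c\,|\bar\rho-h^\vee x|^2 ,
\]
where $c>0$, $\bar\rho$ is the finite part of the Weyl vector, and $h^\vee$ is the dual Coxeter number.

\begin{lemma}\label{kac}
Let $\mathfrak g$ be semisimple. Every automorphism $\vartheta$ of finite order has $\sigma(\vartheta\,|\,\mathfrak g)\ge0$. Every component of $\operatorname{Aut}\mathfrak g$ contains one for which equality holds.
\end{lemma}

{\bf Proof.} For simple $\mathfrak g$ this follows from the formula, since $\bar\rho/h^\vee$ is a rational point of the alcove. In general, apply \eqref{raabe} to each cycle of simple factors.

\qed

{\bf Proof of Theorem~\ref{A1}.} Suppose first that $\theta=0$. Replace $\varphi$ by a general real combination of its real and imaginary parts, and choose simple roots on which it is nonnegative. Then $\gamma$ is the product of an element of $W(R')$ and a diagram automorphism. So it permutes a basis of $V/V'$, and $\sigma(\gamma\,|\,V/V')\ge0$ by \eqref{raabe}.

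Now let $\theta\ne0$ have denominator $d$, so that $\theta^2\ge1/d^2$. Let $\mathfrak g$ be the semisimple Lie algebra with root system $R$ and Cartan subalgebra $V^*$. Its decomposition into eigenspaces of $\operatorname{ad}\varphi$ is
\[
\mathfrak g=(\mathfrak z\oplus\mathfrak l)\oplus\bigoplus_{c\ne0}\mathfrak g_c ,
\]
where $\mathfrak z=(V/V')^*$ and $\mathfrak l$ is semisimple with root system $R'$.

Lift $\gamma$ to an automorphism $\vartheta$ of $\mathfrak g$ of finite order, using a Chevalley basis. Let $L$ be the connected subgroup of $\operatorname{Aut}\mathfrak g$ with Lie algebra $\mathfrak l$. By Lemma~\ref{kac} we can multiply $\vartheta$ by an element of $L$ so that $\vartheta|_{\mathfrak l}$ has finite order and $\sigma(\vartheta\,|\,\mathfrak l)=0$. This does not change the action on $\mathfrak z$. A power of the new $\vartheta$ lies in the finite center of $L$, so $\vartheta$ still has finite order.

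The spaces $\mathfrak g_c$, $c\ne0$, have total dimension $\#(R\setminus R')$, and $\vartheta$ permutes them in cycles of length $d$. By \eqref{raabe}, each cycle contributes at most $\dim\mathfrak g_c/d$ to $\sigma$. Lemma~\ref{kac} for $\mathfrak g$ therefore gives
\[
0\le\sigma(\vartheta\,|\,\mathfrak g)\le\sigma(\gamma\,|\,V/V')+\frac{\#(R\setminus R')}{d^2}.
\]

\qed

\begin{thebibliography}{99}

\bibitem{AT} D. Abramovich and M. Temkin, \emph{Functorial factorization of birational maps for qe schemes in characteristic $0$}, Algebra Number Theory 13 (2019).

\bibitem{Ba} V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi-Yau hypersurfaces in toric varieties}, J. Algebraic Geom. 3 (1994).

\bibitem{BB} V. Batyrev and L. Borisov, \emph{On Calabi-Yau complete intersections in toric varieties}, in Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996.

\bibitem{BKL1} E. Becerra, L. Katzarkov and E. Lupercio, \emph{A counterexample to Hertling's variance conjecture}, arXiv:2612.09166.

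\bibitem{BKL2} E. Becerra, L. Katzarkov and E. Lupercio, \emph{The geometry of spectral variance}, arXiv:2612.15244.

\bibitem{BCOV} M. Bershadsky, S. Cecotti, H. Ooguri and C. Vafa, \emph{Kodaira-Spencer theory of gravity and exact results for quantum string amplitudes}, Comm. Math. Phys. 165 (1994).

\bibitem{BGS} J.-M. Bismut, H. Gillet and C. Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles I, II, III}, Comm. Math. Phys. 115 (1988).

\bibitem{DL} J. Denef and F. Loeser, \emph{Caract\'eristiques d'Euler-Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. 5 (1992).

\bibitem{EF1} D. Eriksson and G. Freixas i Montplet, \emph{The spectral genus of an isolated hypersurface singularity and a conjecture relating to the Milnor number}, arXiv:2405.03450.

\bibitem{EF2} D. Eriksson and G. Freixas i Montplet, \emph{Spectrum of singularities, analytic torsion and Calabi-Yau degenerations}, arXiv:2609.12849.

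\bibitem{EFM1} D. Eriksson, G. Freixas i Montplet and C. Mourougane, \emph{BCOV invariants of Calabi-Yau manifolds and degenerations of Hodge structures}, Duke Math. J. 170 (2021).

\bibitem{EFM2} D. Eriksson, G. Freixas i Montplet and C. Mourougane, \emph{On genus one mirror symmetry in higher dimensions and the BCOV conjectures}, Forum Math. Pi 10 (2022).

\bibitem{EP} D. Eriksson and M. Pochekai, \emph{Genus one mirror symmetry for intersection of two cubics in $\PP^5$}, arXiv:2410.08897.

\bibitem{FL} H. Fang and Z. Lu, \emph{Generalized Hodge metrics and BCOV torsion on Calabi-Yau moduli}, J. Reine Angew. Math. 588 (2005).

\bibitem{FLY} H. Fang, Z. Lu and K.-I. Yoshikawa, \emph{Analytic torsion for Calabi-Yau threefolds}, J. Differential Geom. 80 (2008).

\bibitem{FZ} L. Fu and Y. Zhang, \emph{Motivic integration and birational invariance of BCOV invariants}, arXiv:2007.04835.

\bibitem{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge Univ. Press, 1990.

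\bibitem{KM} S. Katz and D. Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. 1 (1992).

\bibitem{Ko} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem{KNX} J. Koll\'ar, J. Nicaise and C. Xu, \emph{Semi-stable extensions over $1$-dimensional bases}, Acta Math. Sin. (Engl. Ser.) 34 (2018).

\bibitem{La} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. 86 (2003).

\bibitem{Lo} E. Looijenga, \emph{A period mapping for certain semi-universal deformations}, Compositio Math. 30 (1975).

\bibitem{Re} M. Reid, \emph{Minimal models of canonical $3$-folds}, Adv. Stud. Pure Math. 1 (1983).

\bibitem{Rim} D. S. Rim, \emph{Equivariant $G$-structure on versal deformations}, Trans. Amer. Math. Soc. 257 (1980).

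\bibitem{Sl} P. Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem{Xia} W. Xia, \emph{BCOV torsion and degenerations of Calabi-Yau manifolds}, Pacific J. Math. 301 (2019).

\bibitem{Y1} K.-I. Yoshikawa, \emph{On the singularity of Quillen metrics}, Math. Ann. 337 (2007); numbering as in arXiv:math/0601426.

\bibitem{Y2} K.-I. Yoshikawa, \emph{Analytic torsion for Borcea-Voisin threefolds}, arXiv:1410.0212.

\bibitem{Y3} K.-I. Yoshikawa, \emph{Degenerations of Calabi-Yau threefolds and BCOV invariants}, arXiv:1409.0127.

\end{thebibliography}

\end{document}
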